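\documentclass[pra,aps,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,mathrsfs}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{Exact average value estimation in nonadiabatic holonomic quantum computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nonadiabatic holonomic quantum computation stores qubits in three-level systems, and its result is usually the average value of an observable. Xu and Zhao showed that rescaling the measurement results removes $56.25\%$ of the errors when one gate suffers depolarizing noise. In this paper, we give a different rescaling that removes all of the errors, for any number of faulty gates and without a noise model. We use the auxiliary level as a phase reference and randomize the phases of a fixed pulse sequence. The mean signal then equals the ideal average value times a constant, and the same pulses measure that constant. The only assumption is that diagonal one-system phase gates are exact and that the noise does not depend on their settings. Every other gate, the preparation and the readout may have arbitrary gate-dependent, coherent, correlated or non-Markovian errors. No ancillas or mid-circuit measurements are needed. We also obtain an error bar that remains valid under arbitrary drift. The circuit is doubled in length, and under depolarizing noise the sampling cost has nearly the same exponent per gate as probabilistic error cancellation with perfectly known noise.
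\end{abstract}
\maketitle

\section{Introduction}

A quantum computer is useful only if its output can be trusted, and noise is the main obstacle to this. Full error correction is still expensive. It is therefore worthwhile both to build gates that resist noise and to process the data so that the remaining errors do not reach the answer.

Geometric phases offer a route to the first goal. They were found for adiabatic evolution \cite{Berry,Wilczek} and later extended to nonadiabatic evolution \cite{Aharonov,Anandan}. Nonadiabatic holonomic quantum computation \cite{Sjoqvist2012,Xu2012} uses the nonadiabatic non-Abelian version to obtain fast gates that tolerate certain control errors. Such gates have been demonstrated on several platforms \cite{Abdumalikov,Feng,Zu}. They require a level outside the logical space, so each qubit is usually stored in a three-level system.

Xu and Zhao \cite{XuZhao} observed that this level also serves the second goal. They discard the measurement results lying outside the logical space and rescale the others. If a single two-qubit gate suffers depolarizing noise, this rules out $45/80=56.25\%$ of the errors. The other errors still bias the average value, and the fraction removed depends on the noise. Related works use post-selection against amplitude errors of holonomic gates \cite{ZhaoGong} and extra levels against preparation and readout errors \cite{Haupt}.

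General methods of error mitigation can remove more, but they need further knowledge or further trust. Probabilistic error cancellation is unbiased when the noise is accurately characterized \cite{Temme,Berg}. Its recent combinations with error detection and syndrome data are cheaper and still rely on characterization \cite{Fischer,Shutman}. Spacetime noise inversion \cite{Xie} replaces the noise model by an error sampler built from error-corrected qubits, and treats Pauli gates as error free. Randomized compiling \cite{Wallman,Goss}, on which many of these methods rest, is exact only if the errors of the one-qubit gates are gate independent. Rescaling by a noise-estimation circuit \cite{Urbanek} assumes global depolarization, and verified phase estimation \cite{OBrien} leaves a bias in general. Verification protocols tolerate arbitrary noise while trusting only $Z$ rotations and bit flips \cite{Kashefi}, but they abort when too many tests fail.

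In this paper, we show that rescaling can be made exact under arbitrary noise when only diagonal phase gates are trusted. These gates can be realized by shifting the phases of the driving fields, without any pulse \cite{McKay}. To our knowledge, no earlier method removes the bias exactly while allowing unknown gate-dependent errors on every pulse. We also derive a confidence interval from the data alone and bound the number of runs required.

Several of our ingredients are known. Interference with an undisturbed reference state is used in control-free phase estimation \cite{OBrien}. Selecting one coherence by random phases is phase cycling \cite{Bodenhausen}, or character filtering \cite{Helsen}. The sum over paths for Hadamard circuits is standard \cite{Dawson}, and our rule for changing the angles is the byproduct rule of measurement-based and blind computation \cite{Raussendorf,Broadbent}. What is new is their combination in Eqs.~(\ref{key}) and (\ref{main}), which separates the computation from the noise completely.

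\section{The framework}

We begin with the gates. Each of $n$ three-level systems has logical states $\ket{0}$ and $\ket{1}$ and an auxiliary state $\ket{2}$. Let $\ket{b}$ be a logical state, and drive one system with $\Omega(t)(\ket{2}\bra{b}+\ket{b}\bra{2})$, where $\int\Omega\,dt=\pi$. The logical space evolves cyclically and satisfies the parallel transport condition. The result is the nonadiabatic holonomic gate $I-2\ket{b}\bra{b}-2\ket{2}\bra{2}$ \cite{Sjoqvist2012}. If $\ket{b}$ is the $-1$ eigenvector of the Hadamard matrix, this gate acts on the logical states as the Hadamard gate $H$. In the same way, driving $\ket{11}\leftrightarrow\ket{22}$ gives the controlled-$Z$ gate CZ on two logical qubits. These two gates merely change the sign of $\ket{2}$ and $\ket{22}$, respectively. We write $\ket{\mathbf 0}=\ket{0}^{\otimes n}$ and $\ket{\mathbf 2}=\ket{2}^{\otimes n}$.

The quantity to be estimated is
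\begin{equation}
E=\bra{\mathbf 0}U^\dagger\hat OU\ket{\mathbf 0},
\end{equation}
where $U$ consists of arbitrary one-qubit gates and $m$ CZ gates. Every circuit can be written in this form. We take $\hat O$ to be a product of Pauli operators, so that $|E|\le1$. A general observable is treated term by term in its Pauli expansion.

We first move all the information about $\hat O$ and the one-qubit gates into phases. Write $U^\dagger\hat OU=u_\ell C_\ell\cdots u_1C_1u_0$. Each $u_i$ is a tensor product of one-qubit gates, each $C_i$ is a layer of CZ gates on disjoint pairs, and there are $2m$ CZ gates in all. Let $\mathsf H=H^{\otimes n}$ and $Z(\theta_t)=\bigotimes_j\mathrm{diag}(1,e^{i\theta_{t,j}})$. By the Euler decomposition, each of $u_0\mathsf H,u_1,\dots,u_{\ell-1},\mathsf Hu_\ell$ has the form $Z\mathsf HZ\mathsf HZ$ up to a known phase. The two $Z$ layers adjacent to $C_i$ commute with it and can be merged. Hence
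\begin{align}
E&=e^{i\beta}a(\theta),\nonumber\\
a(\theta)&=\bra{\mathbf 0}B_TZ(\theta_T)\cdots B_1Z(\theta_1)B_0\ket{\mathbf 0},\label{normal}
\end{align}
with $T=2\ell+3$ and known $\beta$ and $\theta$. Here $B_0=\mathsf H$, and every other $B_t$ is a possibly empty layer of disjoint CZ gates followed by $\mathsf H$. The layers $B_t$ depend only on the positions of the CZ gates. In particular, replacing $\hat O$ by the identity, for which $E=1$, changes only $\beta$ and $\theta$.

Next we expand $a(\theta)$ in paths. Form a graph on the $nT$ sites $v=(t,j)$ with $1\le t\le T$ and $1\le j\le n$. Join $(t,j)$ to $(t+1,j)$, and join $(t,j)$ to $(t,j')$ when $B_t$ contains a CZ gate on systems $j$ and $j'$. We write $u\sim v$ for joined sites. For $x\in\{0,1\}^{nT}$, let $Q(x)$ be the sum of $x_ux_v$ over all edges. Inserting the logical basis at every $Z$ layer and using $\bra{x'}H\ket{x}=(-1)^{xx'}/\sqrt2$, we get
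\begin{equation}
a(\theta)=2^{-n(T+1)/2}\sum_x(-1)^{Q(x)}e^{i\theta\cdot x}.\label{paths}
\end{equation}

We now describe one run of the method. The systems are prepared in the state $(\ket{\mathbf 0}+\ket{\mathbf 2})/\sqrt2$. We then apply, in this order,
\begin{equation}
D_0,\ B_0,\ D_1,\ B_1,\ \dots,\ D_T,\ B_T,\ D_{T+1},
\end{equation}
where $D_t=\bigotimes_jD_{(t,j)}$ and
\begin{equation}
D_v=e^{i\varphi_v}\bigl(\ket{0}\bra{0}+e^{i\vartheta_v}\ket{1}\bra{1}\bigr)+\ket{2}\bra{2}.
\end{equation}
Finally, each system is measured in the basis $(\ket{0}\pm\ket{2})/\sqrt2$, $\ket{1}$, with values $\pm1$, $0$. The product of these values is the outcome $o$. Thus the measured operator is $M=(\ket{0}\bra{2}+\ket{2}\bra{0})^{\otimes n}$.

The phases are drawn afresh in every run, from independent uniform random variables. Each $\varphi_v$ is drawn from $\{0,2\pi/3,4\pi/3\}$. At the boundary times $t=0$ and $t=T+1$, each $\vartheta_v$ is drawn from $\{0,\pi\}$. For the other sites we draw $s\in\{0,1\}^{nT}$ and set
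\begin{equation}
\vartheta_v=(-1)^{s_v}\theta_v+\pi\sum_{u\sim v}s_u.\label{rule}
\end{equation}
We record the number $Y=wo$, where
\begin{equation}
w=2(-1)^{Q(s)}\exp\Bigl[i\Bigl(\beta+\theta\cdot s-\sum_v\varphi_v\Bigr)\Bigr].\label{weight}
\end{equation}
The last sum includes the boundary sites. The classical work per run is linear in $nT$, and $|Y|\le2$.

Before averaging $Y$, we specify the noise. The $n$ systems may be coupled to an arbitrary environment, which keeps its state throughout the run. The preparation produces an arbitrary joint state $\sigma$. Each layer $B_t$ is replaced by an arbitrary channel $\Lambda_t$ on the systems and the environment. The readout is an arbitrary joint measurement with outcome $o\in[-1,1]$, and we denote the operator giving its mean by $M'$. {\it Our only assumption is that the gates $D_t$ are exact and that $\sigma$, $\Lambda_t$ and $M'$ do not depend on the phases chosen for the run.} No error has to be small, local, stochastic or the same for different gates. A phase-independent error before or after $D_t$ is allowed too, since it can be absorbed in a neighboring operation.

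Our main result is the following. {\it For every such noise there is a number $c$, independent of $\theta$ and $\beta$, such that}
\begin{equation}
\mathbb E[Y]=c\,E.\label{main}
\end{equation}
{\it In the absence of noise, $c=1$.} Here $\mathbb E$ averages over the phases and the outcome. Let $Y_{\hat O}$ and $Y_I$ be the records obtained with the angles for $\hat O$ and for the identity. Whenever $c\neq0$, Eq.~(\ref{main}) gives
\begin{equation}
\frac{\mathbb E[Y_{\hat O}]}{\mathbb E[Y_I]}=E,\label{ratio}
\end{equation}
with no residual error at any order in the noise.

To prove Eq.~(\ref{main}), we first fix the phases. Let $\mathcal D_t$ be conjugation by $D_t$. The mean outcome is
\begin{equation}
f=\Tr\bigl[M'\,\mathcal D_{T+1}\Lambda_T\mathcal D_T\cdots\Lambda_0\mathcal D_0(\sigma)\bigr].
\end{equation}
Let $d_v(0),d_v(1),d_v(2)$ be the diagonal entries of $D_v$. For $x_t\in\{0,1,2\}^n$, let $\Pi_{x_t}$ be the projector $\ket{x_t}\bra{x_t}$ times the identity on the environment. Then
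\begin{equation}
\mathcal D_t(X)=\sum_{x_t,y_t}\Bigl[\prod_{v=(t,j)}d_v(x_v)d_v(y_v)^*\Bigr]\Pi_{x_t}X\Pi_{y_t}.
\end{equation}
By linearity,
\begin{equation}
f=\sum_{x,y}K(x,y)\prod_vd_v(x_v)d_v(y_v)^*,\label{expand}
\end{equation}
where $x$ and $y$ assign a level to every site, including the boundary sites. The coefficient $K(x,y)$ is obtained from $f$ by replacing each $\mathcal D_t$ with $X\mapsto\Pi_{x_t}X\Pi_{y_t}$. It contains all the noise and none of the phases.

We next average $wf$ over $\varphi_v$. The factor $e^{-i\varphi_v}d_v(x_v)d_v(y_v)^*$ is proportional to $e^{-i\varphi_v}$ if $x_v$ and $y_v$ are both logical or both equal to $2$. It is proportional to $e^{-2i\varphi_v}$ if $x_v=2$ and $y_v$ is logical. In these cases its average vanishes. In the remaining case, $x_v\in\{0,1\}$ and $y_v=2$, it equals $e^{i\vartheta_vx_v}$. Thus $y$ is forced to equal $2$ at every site. At a boundary site, the average over $\vartheta_v\in\{0,\pi\}$ further forces $x_v=0$. The surviving terms are therefore labeled by $x\in\{0,1\}^{nT}$. Writing $K(x)$ for their coefficients, we have
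\begin{equation}
\mathbb E[Y]=2e^{i\beta}\sum_xK(x)\,\mathbb E_s\bigl[(-1)^{Q(s)}e^{i\theta\cdot s}e^{i\vartheta\cdot x}\bigr].\label{reduced}
\end{equation}

It remains to average over $s$. With $\oplus$ denoting addition modulo $2$, we have
\begin{align}
Q(x\oplus s)&\equiv Q(x)+Q(s)+\sum_vx_v\sum_{u\sim v}s_u\pmod 2,\nonumber\\
\theta\cdot(x\oplus s)&=\theta\cdot s+\sum_v(-1)^{s_v}\theta_vx_v.
\end{align}
Together with Eq.~(\ref{rule}), these give
\begin{equation}
(-1)^{Q(s)}e^{i\theta\cdot s}e^{i\vartheta\cdot x}=(-1)^{Q(x)}(-1)^{Q(x\oplus s)}e^{i\theta\cdot(x\oplus s)}.
\end{equation}
For each fixed $x$, the string $x\oplus s$ is uniformly distributed. By Eq.~(\ref{paths}),
\begin{equation}
\mathbb E_s\bigl[(-1)^{Q(s)}e^{i\theta\cdot s}e^{i\vartheta\cdot x}\bigr]=2^{n(1-T)/2}(-1)^{Q(x)}a(\theta).\label{key}
\end{equation}
So after averaging, every single path carries the complete ideal amplitude. The noise can change the weights of the paths, but not their common factor $a(\theta)$. Substituting Eq.~(\ref{key}) into Eq.~(\ref{reduced}) yields Eq.~(\ref{main}) with
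\begin{align}
c&=2^{-nT}\sum_x\frac{K(x)}{K_0(x)},\label{c}\\
K_0(x)&=\tfrac12\,2^{-n(T+1)/2}(-1)^{Q(x)}.\nonumber
\end{align}
Without noise, $K(x)$ is the product of $\bra{\mathbf 0}\sigma\ket{\mathbf 2}=1/2$, $\bra{\mathbf 2}M\ket{\mathbf 0}=1$, the path amplitude $2^{-n(T+1)/2}(-1)^{Q(x)}$, and the sign acquired by $\ket{\mathbf 2}$. This sign is $(-1)^{n(T+1)+2m}=1$, because $T$ is odd. Hence $K(x)=K_0(x)$ and $c=1$, which completes the proof.

In practice only finitely many runs are available, and the noise may change between them. We now show that the method supplies its own error bar. Perform $R$ runs, and toss a fresh fair bit $\chi_k$ for run $k$. Use the angles for $\hat O$ if $\chi_k=1$, and those for the identity if $\chi_k=0$. Define
\begin{equation}
S_1=\sum_k\chi_kY_k,\qquad S_0=\sum_k(1-\chi_k)Y_k.
\end{equation}
We allow the noise in each run to depend arbitrarily on the earlier runs. Let $0<\alpha<1$ and $L=\ln(4/\alpha)$. {\it With probability at least $1-\alpha$,}
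\begin{equation}
\Bigl|\mathrm{Re}\frac{S_1}{S_0}-E\Bigr|\le\frac{4\sqrt{RL}}{|S_0|},\label{bar}
\end{equation}
where the bound is read as infinite if $S_0=0$.

To see this, condition on the record of the first $k-1$ runs. Run $k$ is then of the form treated above, with some constant $c_k$. This constant does not depend on $\chi_k$, which enters only through the phases. Consequently $X_k=\chi_kY_k-E(1-\chi_k)Y_k$ has conditional mean $c_kE/2-Ec_k/2=0$, and $|X_k|\le2$. The Azuma--Hoeffding inequality \cite{Hoeffding} states that a sum of $R$ real martingale differences, each confined to an interval of length $4$, exceeds $\tau$ in modulus with probability at most $2e^{-\tau^2/8R}$. Apply it to the real and imaginary parts of $\sum_kX_k$, with $\tau=\sqrt{8RL}$. This gives $|S_1-ES_0|\le4\sqrt{RL}$ with probability at least $1-\alpha$, and Eq.~(\ref{bar}) follows. Strong noise can therefore widen the interval, but cannot invalidate it.

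If $c_k=c$ in all runs, the same inequality gives $|S_0-Rc/2|\le4\sqrt{RL}$ with probability at least $1-\alpha$. Take $0<\Delta\le1$ and
\begin{equation}
R\ge\frac{256L}{|c|^2\Delta^2}.\label{runs}
\end{equation}
Then $4\sqrt{RL}\le R|c|\Delta/4$ and $|S_0|\ge R|c|/4$. So the estimate is within $\Delta$ of $E$ with probability at least $1-2\alpha$. The noise affects only the sampling cost $|c|^{-2}$, which we evaluate next.

We first consider the depolarizing model of Ref.~\cite{XuZhao}, in which only two-qubit gates fail. A faulty gate is followed by one of the $80$ nontrivial generalized Pauli operators on its two systems, chosen uniformly and independently. We allow any number $F$ of faulty gates, with arbitrary correlations between their positions. We also include the preparation. It consists of $H$ on the first system, a chain of $n-1$ controlled-NOT gates, each made of one CZ and two $H$ gates, and an exchange of levels $1$ and $2$ on every system.

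Averaged over the $80$ operators, a fault on systems $j,j'$ is the map
\begin{equation}
\frac{81\,\mathcal T-\mathrm{id}}{80},\qquad\mathcal T(X)=\Tr_{jj'}(X)\otimes\frac{I}{9}.
\end{equation}
Expand the product of these maps over the faulty gates. We claim that every term containing a $\mathcal T$ contributes nothing to $K(x)$. Suppose that a $\mathcal T$ occurs in some $B_t$. The operator entering that layer is a multiple of $\ket{x_t}\bra{\mathbf 2}$ with $x_t$ logical. The CZ gates change only its sign, and its partial trace over any pair is zero. Otherwise all the $\mathcal T$'s occur in the preparation, and we consider the last of them. The coefficient $K(x)$ is proportional to $\bra{\mathbf 0}\sigma\ket{\mathbf 2}$. Traced back through the later ideal gates, this becomes a matrix element between states in which the affected pair is $\ket{00}$ and $\ket{11}$. It vanishes because $\mathcal T$ leaves that pair proportional to the identity. Only the term without $\mathcal T$ remains, so
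\begin{equation}
c=\mathbb E\bigl[(-1/80)^F\bigr].
\end{equation}

If at most one gate fails, with probability $P$, then $c=1-81P/80$. Except at the fully depolarizing point $P=80/81$, Eq.~(\ref{ratio}) thus removes $100\%$ of the errors, compared with $56.25\%$ in Ref.~\cite{XuZhao}. If instead every two-qubit gate fails independently with probability $p$, then
\begin{equation}
|c|^{-2}=\Bigl(1-\frac{81p}{80}\Bigr)^{-2(2m+n-1)}.
\end{equation}
For small $p$ this is about $e^{4.05pm+2.025pn}$. Standard probabilistic error cancellation on the original circuit, with $p$ known exactly, costs $[1+2p/(1-81p/80)]^{2m}\approx e^{4pm}$. For $m\gg n$ the two exponents nearly coincide. Methods that combine a known noise model with error detection can be cheaper than both \cite{Fischer}.

For completely arbitrary noise $c$ can vanish. We now show that it cannot be too small when the gate noise is weak and local, even if the total error is large. Each $B_t$ is a tensor product of blocks $g$, each being either $H$ or $(H\otimes H)\mathrm{CZ}$. Suppose that there is no memory, and that each block is replaced by its own channel, within diamond-norm distance $\epsilon_g\le1/100$ of the ideal one. These channels may include coherent errors, relaxation and leakage, and $\sigma$ and $M'$ may be arbitrary on the $n$ systems. {\it Then}
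\begin{equation}
|c|\ge|\kappa|\prod_g(1-4\epsilon_g),\qquad\kappa=2\bra{\mathbf 0}\sigma\ket{\mathbf 2}\bra{\mathbf 2}M'\ket{\mathbf 0}.\label{local}
\end{equation}
The factor $\kappa$ is the contrast of the preparation and readout alone.

The proof is a short cluster expansion \cite{Kotecky}. Under these conditions $K(x)$ factorizes. Block $g$ contributes one matrix element of its channel, with input $\ket{x_{\rm in}}\bra{2\cdots2}$ and output $\ket{x_{\rm out}}\bra{2\cdots2}$. The ideal element has modulus at least $1/2$, and the actual one differs from it by at most $\epsilon_g$. Therefore
\begin{equation}
\frac{K(x)}{K_0(x)}=\kappa\prod_g[1+\delta_g(x)],\qquad|\delta_g(x)|\le2\epsilon_g.
\end{equation}
Each $\delta_g$ depends on at most four bits of $x$, and each bit belongs to two blocks. Call two blocks neighbors if they share a bit, so that every block has at most four neighbors. For a set $A$ of blocks, let $\Xi(A)$ be the average of $\prod_{g\in A}(1+\delta_g)$ over $x$, with $\Xi(\emptyset)=1$. By Eq.~(\ref{c}), $c/\kappa$ is the value of $\Xi$ on the set of all blocks, when $\kappa\ne0$. So it suffices to show that, for all $g\in A$,
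\begin{equation}
\Bigl|\frac{\Xi(A)}{\Xi(A\setminus g)}-1\Bigr|\le4\epsilon_g.\label{induction}
\end{equation}

We use induction on $|A|$. The hypothesis for smaller sets implies that $\Xi(A\setminus g)\neq0$. Expand the product in $\Xi(A)$, and group the terms containing $\delta_g$ by the connected component $\gamma$ of $g$. Let $\bar\gamma$ consist of $\gamma$ and its neighbors. Averages over disjoint bits factorize, so
\begin{equation}
\Xi(A)=\Xi(A\setminus g)+\sum_\gamma\mathbb E_x\Bigl[\prod_{h\in\gamma}\delta_h\Bigr]\Xi(A\setminus\bar\gamma),
\end{equation}
where $\gamma$ runs over the connected subsets of $A$ containing $g$. There are at most $16^{q-1}$ such sets of size $q$, since each is traced out by a walk of $2(q-1)$ steps from $g$. At most $4q-2(q-1)$ edges leave such a set, so $|\bar\gamma|\le3q+2$. Removing the blocks of $\bar\gamma\setminus g$ one at a time, the hypothesis gives $|\Xi(A\setminus\bar\gamma)|\le0.96^{-(3q+1)}|\Xi(A\setminus g)|$. The left side of Eq.~(\ref{induction}) is therefore at most
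\begin{equation}
2\epsilon_g\sum_{q\ge1}\frac{(16\times0.02)^{q-1}}{0.96^{3q+1}}\le3.7\,\epsilon_g.
\end{equation}
This completes the induction and proves Eq.~(\ref{local}). The sampling cost is thus at most $|\kappa|^{-2}\exp(8.2\sum_g\epsilon_g)$. Exponential growth with the amount of noise cannot be avoided by error mitigation in general \cite{Takagi}.

Finally, we return to the assumption on the phase gates. Conjugating a drive by a diagonal unitary only shifts the phase of that drive. The gates $D_t$ can therefore be moved to the end of the run, where they do not affect the level populations, and replaced by phase shifts of the later pulses \cite{McKay}. Our assumption then holds whenever shifting the drive phases conjugates the noisy evolution in the same way. Within the rotating-wave approximation, this covers pulse-area errors, detunings, state-dependent level shifts, dephasing, and relaxation on resolved transitions. It need not cover, for example, a stray exchange coupling between systems.

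Such violations enter in a controlled way. Suppose that, for every choice of phases, the mean outcome is within $\eta$ of that of one fixed model obeying our assumption. This is the case if the diamond-norm deviations of the operations from that model sum to at most $\eta$. Each mean in Eq.~(\ref{ratio}) then changes by at most $2\eta$. For $2\eta<|c|$, the ratio differs from $E$ by at most $4\eta/(|c|-2\eta)$. Only the phase-dependent part of the noise contributes to $\eta$.

\section{Conclusion}

We have given a rescaling method that recovers the ideal average value of an observable in nonadiabatic holonomic quantum computation. The auxiliary levels carry a reference branch, and random phases make every path of the logical branch proportional to the ideal answer. All the noise of the pulses, the preparation and the readout is then collected in one constant, which cancels in a ratio. This raises the fraction of errors removed from $56.25\%$ to $100\%$, and it extends the result from one depolarizing fault to arbitrary phase-independent noise with a nonzero signal. The confidence interval in Eq.~(\ref{bar}) requires no calibration and survives arbitrary drift.

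The method has definite costs. It runs both $U$ and $U^\dagger$, needs an entangled initial state, and relies on accurate phases. Decay of the auxiliary level causes no bias but reduces the signal, so a long-lived third level is preferable. The proof of Eq.~(\ref{main}) does not use the holonomic nature of the gates. It should therefore also be useful on other platforms that have such a level with a controllable phase.

\end{document}
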